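\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy gap for singular self similar solutions]{Least energy and energy gap for singular self similar solutions of the supercritical Fujita equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq3$ and $p>(n+2)/(n-2)$, we prove that the positive constant has the least energy among the nontrivial nonnegative suitable weak self similar solutions of the Fujita equation. Every other such solution exceeds this energy by an amount depending only on $n$ and $p$. The solutions may be singular, and no assumption is made on the singular set. This answers a question of Wang, Wei and Wu, whose lower bound for singular solutions required $p<(n+1)/(n-3)$ and whose gap depended on an $L^\infty$ bound. The main step is a lower bound for the density of positive homogeneous solutions of the Lane--Emden equation, stable or not.
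\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the singularities of the Fujita equation
\begin{equation}\label{Fujita}
\partial_tu=\Delta u+|u|^{p-1}u\quad\text{in }\R^n\times(0,T).
\end{equation}
They are modelled on backward self similar solutions, whose profiles solve
\begin{equation}\label{SS}
\Delta w-\frac12y\cdot\nabla w-\frac{w}{p-1}+|w|^{p-1}w=0\quad\text{in }\R^n.
\end{equation}
With $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$, this is the Euler--Lagrange equation of
\[
E(w)=\int_{\R^n}e(w)\rho\,dy,\qquad e(w)=\frac{|\nabla w|^2}{2}+\frac{w^2}{2(p-1)}-\frac{|w|^{p+1}}{p+1}.
\]
Its constant solutions are $0$ and $\pm\kappa$, where $\kappa=(p-1)^{-1/(p-1)}$. Giga and Kohn \cite{GK} showed that there are no other bounded solutions when $(n-2)p\leq n+2$. We assume throughout that $n\geq3$ and $p>(n+2)/(n-2)$.

In this range other profiles exist, and one asks whether $\kappa$ still has the least energy. Matano and Merle \cite{MM} proved this for bounded radial profiles. Wang, Wei and Wu \cite{WWW} removed the symmetry by adapting the entropy method of \cite{CIMW}, and applied their results to ancient solutions in \cite{WWW2}. See \cite{GL} for the exponential nonlinearity. The profile of a type II singularity, however, need not be bounded.

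\subsection{Setting and main results}
We use the class introduced in \cite{WWW}.\footnote{Numbering refers to the July 2024 version of \cite{WWW}. There the coefficient of $w^2$ in the stationary condition is printed as $1/2$. We use $1/(2(p-1))$, the value for which smooth solutions satisfy the condition.}

\begin{definition}
A distributional solution $w\in H^1_{loc}(\R^n)$ of \eqref{SS} is a suitable weak solution if $\int(|\nabla w|^2+|w|^{p+1})\rho<\infty$ and, for all $Y\in C_0^\infty(\R^n,\R^n)$,
\[
\int_{\R^n}\Big[e(w)\Big(\operatorname{div}Y-\frac{Y\cdot y}{2}\Big)-DY(\nabla w,\nabla w)\Big]\rho\,dy=0.
\]
A cone is a positive smooth solution of $\Delta V+V^p=0$ in $\R^n\setminus\{0\}$ which is homogeneous of degree $-2/(p-1)$.
\end{definition}

We shall use two known results.

\begin{theorem}[{\cite[Theorem 1.3 and Appendix B]{WWW}}]\label{known}
\leavevmode
\begin{enumerate}
\item For every $m>\kappa$ there is $\epsilon(n,p,m)>0$ such that each solution $w\not\equiv\kappa$ of \eqref{SS} with $0<w\leq m$ satisfies $E(w)>E(\kappa)+\epsilon(n,p,m)$.
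\item The radially symmetric cone has energy larger than $E(\kappa)$.
\end{enumerate}
\end{theorem}

Part (2) goes back to \cite{MM}, and a later version of \cite{WWW} also treats bounded solutions that change sign. For positive suitable weak solutions, the inequality $E(w)\geq E(\kappa)$ is proved in \cite[Theorem 1.6]{WWW} when $(n-3)p<n+1$. Open question 1 of that paper asks whether it holds for the remaining exponents. Our main result says that it does, with rigidity and a uniform gap.

\begin{theorem}\label{main}
Let $n\geq3$ and $p>(n+2)/(n-2)$. There is $\epsilon=\epsilon(n,p)>0$ such that every nonnegative suitable weak solution $w$ of \eqref{SS}, other than $0$ and $\kappa$, satisfies
\[E(w)\geq E(\kappa)+\epsilon.\]
\end{theorem}

In particular, the gap in Theorem \ref{known} is independent of $m$.

\begin{remark}
The gap cannot be independent of $n$. With $a=1/(p-1)$, the radial cone has energy
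$(\frac n2-1-a)^{1+2a}\,\Gamma(\frac n2-1-2a)\,\Gamma(\frac n2)^{-1}E(\kappa)$, which tends to $E(\kappa)$ as $n\to\infty$.
\end{remark}

Cones were identified in \cite{WWW} as the obstruction, and most of the paper is devoted to them.

\begin{theorem}\label{cone}
Let $n\geq3$ and $p>(n+2)/(n-2)$. Every cone $V$ satisfies $E(V)>E(\kappa)$.
\end{theorem}

\subsection{Idea of the proof: amplifying a cone}
Ilmanen and White \cite{IW} bounded the density of area minimizing cones by flowing out of the cone until a simple singularity forms. We follow this strategy, and solve \eqref{Fujita} starting from a truncation of a multiple of $V$. For a suitable multiple the blow up is of ODE type, so the entropy of the data is at least $E(\kappa)$. One-sided perturbations are used in a similar way in \cite{MM,CCMS}.

The difficulty is that the multiple cannot be taken close to $1$. Already the radial cone, when it is unstable, lies strictly below the data of global solutions \cite{SW}. We must therefore control the entropy under a finite amplification. Three estimates do this.
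\begin{enumerate}
\item The entropy gained by amplification is bounded using the dissipation in the monotonicity formula for $V$ (Section \ref{sec:entropy}).
\item The amplification needed for blow up has an explicit bound, valid for all cones, which decays quickly as $n-4/(p-1)$ grows (Section \ref{sec:threshold}).
\item A solution that starts near a homogeneous function and blows up in the ODE way dissipates a definite amount of energy (Sections \ref{sec:flow} and \ref{sec:cone}).
\end{enumerate}
If $n-4/(p-1)\leq10$, the first two estimates show that amplification does not push the entropy above $E(\kappa)$. Otherwise it may do so, but by less than the third estimate requires. These comparisons need explicit constants, which are listed in two short tables. Theorem \ref{main} then follows by dimension reduction.

\section{Preliminaries}

Put
\[a=\frac1{p-1},\qquad \nu=\frac n2-2a>1,\qquad \zeta=\frac{|y|^2}{4},\qquad \Lambda w=aw+\frac12y\cdot\nabla w.\]
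Note that $1+a=ap$. From now on all solutions are divided by $\kappa$, and the energy by $\kappa^2$. For nonnegative functions, the equation and its form in similarity variables become
\begin{align}
\partial_tu&=\Delta u+au^p,\label{F}\\
\partial_\tau W&=\Delta W-\Lambda W+aW^p.\label{RF}
\end{align}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\rho\,dy)$, and set $A(w)=a^{-1}\|\nabla w\|^2+\|w\|^2$, $B(w)=\int w^{p+1}\rho$. Then
\[
E=\frac a2A-\frac{a}{p+1}B=e_0B+\frac a2(A-B),\qquad e_0:=E(1)=\frac1{2(p+1)}.
\]
The $F$-functional and the entropy of \cite{WWW} are
\[
F_{x,s}(w)=E(w_{x,s}),\qquad\lambda(w)=\sup_{x\in\R^n,\,s>0}F_{x,s}(w),\qquad\text{where } w_{x,s}(y)=s^aw(x+\sqrt s\,y).
\]
If $u$ solves \eqref{F}, then $W(\tau)=u(T-s)_{x,s}$ with $s=Te^{-\tau}$ solves \eqref{RF}. For solutions that are bounded on compact time intervals we have \cite{GK}
\begin{equation}\label{GKid}
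\frac{dE}{d\tau}=-\|\partial_\tau W\|^2,\qquad \frac{d}{d\tau}\|W\|^2=2a(B-A)=4(e_0B-E)=A-\frac{E}{e_0}.
\end{equation}

\begin{lemma}\label{curve}
If a curve $W(\tau)\geq0$ satisfies \eqref{GKid} for all $\tau\geq0$, then $e_0\|W\|^{p+1}\leq E(W)$. Moreover, with $E_0=E(W(0))$,
\[\int_\tau^{\tau+1}(A+B)\leq C(p)\big(E_0+E_0^{2/(p+1)}\big).\]
\end{lemma}
\begin{proof}
We have $B\geq\|W\|^{p+1}$, and $E$ is nonincreasing. If the first claim failed at some time, $\|W\|$ would blow up in finite time. The second claim follows by integrating \eqref{GKid}.
\end{proof}

For a positive solution $u$ of \eqref{F} with bounded data, we call $P=u^{1-p}$ its pressure. The next lemma is a variant of the concave change of unknown in \cite{BCMR}.

\begin{lemma}\label{concave}
\leavevmode
\begin{enumerate}
\item The initial pressures whose solutions have lifespan larger than $t$ form a convex set. On this set, $P(x,t)$ is a concave function of the initial pressure.
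\item If $P_\theta$ is the pressure of the solution with data $\theta^{-a}v$, then $\theta\partial_\theta P_\theta\geq P_\theta+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pressure solves $\partial_tP=\Delta P-(1+a)|\nabla P|^2/P-1$, and $(q,P)\mapsto|q|^2/P$ is convex. If $\bar P$ is a convex combination of two pressures, then $\bar P^{-a}$ is therefore a supersolution of \eqref{F}. This gives (1).

The function $J=-a^{-1}\theta\partial_\theta u$ solves $\partial_tJ=\Delta J+(1+a)u^{p-1}J$ with $J(0)=u(0)$, and $u+tu^p$ is a subsolution of the same problem. Since $\theta\partial_\theta P/P=J/u$, we get (2).
\end{proof}

\section{Blow up with a controlled Jacobi field}\label{sec:flow}

\begin{definition}
Let $K>1$. A $K$-trajectory is a bounded positive solution $W$ of \eqref{RF} on $[0,\infty)$, with $W(0)\in C^{1,1}$ having bounded derivatives, such that $E(W(\tau))\geq e_0$ for all $\tau$ and there is a function $\xi$ with $\xi(0)=1/K$ and
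\begin{equation}\label{xi}
\partial_\tau\xi=\Delta\xi-\frac y2\cdot\nabla\xi+2\frac{\nabla W}{W}\cdot\nabla\xi+(W^{p-1}-1)\xi,\qquad\frac{\min\{1,W^{p-1}\}}{K}\leq\xi\leq1.
\end{equation}
\end{definition}

Let $\alpha$ be a positive constant or a Gaussian, and define
\[
\cR_\alpha(W)=\int\Big[\frac1a\big(\alpha|\nabla W|^2+W\nabla W\cdot\nabla\alpha\big)-\frac{|\nabla\alpha|^2}{4\alpha}W^2\Big]\rho.
\]

\begin{lemma}\label{growth}
If $W$ is a bounded positive solution of \eqref{RF} and $\xi$ satisfies \eqref{xi}, then
\begin{equation}\label{growth1}
\frac d{d\tau}\int\alpha W^2\log\xi\,\rho\geq\cR_\alpha(W)+\int\alpha W\partial_\tau W\Big(2\log\xi+\frac1a\Big)\rho.
\end{equation}
If $W$ is a $K$-trajectory, $L=\log K$, $\alpha\leq e$ and $0<H\leq1$, then for every $\tau_1>0$,
\begin{equation}\label{growth2}
\int_0^{\tau_1}\cR_\alpha\leq L\int\alpha W(0)^2\rho+\int_0^{\tau_1}\|\partial_\tau W\|\Big[\Big(2L+\frac{1+2\log(1/H)}a\Big)\|\alpha W\|+\frac{2H}a\Big]d\tau.
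\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{growth1} equals
\[
\int\big[2\alpha W\partial_\tau W\log\xi+W^2(\alpha|\nabla\log\xi|^2-\nabla\alpha\cdot\nabla\log\xi)+\alpha W^2(W^{p-1}-1)\big]\rho.
\]
Complete the square in the second term, and evaluate the third by testing \eqref{RF} with $\alpha W$. To justify this, first multiply $\alpha$ by the square of a cutoff; the final inequality contains no derivative of $\xi$. For \eqref{growth2}, integrate in time and use
\[W|\log\xi|\leq LW+a^{-1}W\log_+(1/W)\leq LW+a^{-1}\big(W\log(1/H)+H/e\big).\qedhere\]
\end{proof}

Given a positive $v\in W^{2,\infty}(\R^n)$, let $T(\theta)\in(0,\infty]$ be the lifespan of the solution of \eqref{F} with data $\theta^{-a}v$. This function is lower semicontinuous. Let $\theta_K$ be a minimizer of $\log T(\theta)-K\theta$ on $[1/4,1]$. Then
\begin{equation}\label{thetaK}
\theta_K\geq\theta-\frac1K\log\frac{T(\theta)}{T(1/4)}\qquad\text{whenever }\theta\in[1/4,1],\ T(\theta)<\infty.
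\end{equation}

\begin{proposition}\label{exist}
Suppose that $\theta=\theta_K>1/4+1/K$ and $T=T(\theta)<\infty$. Then there is a $K$-trajectory $W$ such that $W(0)$ is the limit in $C^1_{loc}$ of $\theta^{-a}v_{x_i,T}$ for some points $x_i$.
\end{proposition}
\begin{proof}
\textbf{Step 1: the Jacobi field.} Let $t<T$ and $s=T-t$. By minimality, $T(\theta-s/(KT))\geq Te^{-s/T}>t$. Since the pressure is positive and concave in $\theta$, we get $\partial_\theta P\leq KTP/s$. Together with Lemma \ref{concave}(2), this shows that $\xi:=s\theta\partial_\theta P/(KTP)$ satisfies
\[\frac{s+t\,s/P}{KT}\leq\xi\leq1.\]
Let $W_x$ be the solution in similarity variables around $(x,T)$, so that $W_x^{p-1}=s/P$. It follows that the $W_x$ are uniformly bounded, that $\xi(0)=1/K$, and that \eqref{xi} holds.

\textbf{Step 2: the center.} As $\sup u(t)\geq(T-t)^{-a}$, there are $x_i$ and $\tau_i\to\infty$ with $W_{x_i}(0,\tau_i)\geq1/2$. A subsequence of $W_{x_i}(\cdot,\tau_i+\cdot)$ converges to a bounded eternal solution $\bar W\not\equiv0$ of \eqref{RF}. Its subsequential limits as $\tau\to\pm\infty$ are steady states. A nonzero one inherits a solution of \eqref{xi} defined for all time. By \eqref{growth1} with $\alpha=1$ it is constant, hence equal to $1$.

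Thus $E(\bar W(\pm\infty))\in\{0,e_0\}$. If $E(\bar W(-\infty))=0$, then $\bar W$ is steady with zero energy, so $\bar W\equiv0$. Hence $E(\bar W(-\infty))=e_0$. By monotonicity, $\liminf_iE(W_{x_i}(\tau))\geq e_0$ for each fixed $\tau$. Any subsequential limit $W$ of $W_{x_i}$ is a $K$-trajectory.
\end{proof}

\begin{lemma}\label{soft}
There is no sequence of $K_i$-trajectories $W_i$ with $K_i\to\infty$,
\[(E(W_i(0))-e_0)\log^2K_i\to0\qquad\text{and}\qquad\sup_{i,s}\|W_i(0)_{0,s}\|<\infty.\]
\end{lemma}
\begin{proof}
Let $L_i=\log K_i$. By \eqref{GKid}, $\int_0^{L_i^2}\|\partial_\tau W_i\|\to0$. Then \eqref{growth2} with $\alpha=H=1$ gives $\int_0^{L_i^2}\|\nabla W_i\|^2\leq CL_i$. So, along a subsequence and for some $\tau_i\leq L_i^2$, $W_i(\tau_i)$ converges in $H^1(\rho\,dy)$ to a constant $c$. Since $E\geq e_0$, we have $c>0$. Also $W_i(0)\to c$ in $L^2(\rho\,dy)$. By Fatou's lemma $cs^a$ is bounded in $s$, which is absurd.
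\end{proof}

\begin{corollary}\label{eternal}
There is no bounded positive solution $U$ of \eqref{F} on $\R^n\times\R$ with $\lambda(U(t))\leq e_0$ for all $t$.
\end{corollary}
\begin{proof}
Rescale so that $U(0,0)=1$. For small $k>0$ take $v=U(-1/k)$ and $K=k^{-2}$. If $T(1-k)>1/k$, Lemma \ref{concave} gives $P_{1-k}(0,1/k)\leq1-k(1+1/k)<0$. So $T(1-k)\leq1/k$, and \eqref{thetaK} yields $\theta_K\geq1-2k$. The trajectory of Proposition \ref{exist} has $E(W(0))\leq\theta_K^{-2a}e_0=e_0+O(k)$. Moreover $\|U(t)_{x,s}\|\leq1$ by Lemma \ref{curve}. Letting $k\to0$ contradicts Lemma \ref{soft}.
\end{proof}

\section{The entropy of an amplified cone}\label{sec:entropy}

Write a cone as $V=r^{-2a}\Phi$, $r=|y|$. Then
\[\cA\Phi+a\Phi^p=0\quad\text{on }\mathbb S^{n-1},\qquad\cA:=\Delta_{\mathbb S^{n-1}}-2a(n-2-2a),\]
and $E(V)=e_0B(V)$. If $\nu<3/2$, that is $(n-3)p<n+1$, then $\Phi$ is constant \cite[Theorem 6.1]{BVV}. If $\nu=3/2$, this is the Yamabe equation. By \cite{Obata}, $\Phi$ is then a conformal image of the constant solution, and has the same $L^{p+1}$ norm. In both cases Theorem \ref{cone} follows from Theorem \ref{known}(2).

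Until the end of Section \ref{sec:cone} we therefore assume, for a contradiction, that
\begin{equation}\label{contra}
\nu>3/2\qquad\text{and}\qquad E(V)\leq e_0.
\end{equation}
As $\nu>3/2$, the vertex contributes no boundary term to the Pohozaev identities. Hence the curves $\tau\mapsto V_{x,e^{-\tau}}$ satisfy \eqref{GKid}, with $\partial_\tau W=-\Lambda W$, and they start from $V$ at $\tau=-\infty$. For $w=V_{x,s}$ we obtain $X:=\langle w,\Lambda w\rangle=a(A(w)-B(w))$. Integrating the dissipation over the scales $s/t$, $0<t<1$, gives
\begin{equation}\label{D}
\D:=E(V)-E(w)=\int N(\Lambda w)^2\rho,\qquad N(\zeta)=\int_0^1t^{\nu-1}e^{(1-t)\zeta}dt\geq\frac1\nu.
\end{equation}
Define
\[
\Psi(z)=4\int_0^1(1-t)e^{-2zt}dt=\frac{2z-1+e^{-2z}}{z^2},\qquad
Q(\nu)=\inf_{b>0}\,be^{\nu/b-1}\Big(\frac{b+1}{b+2}\Big)^\nu.
\]
Then $\Psi$ is decreasing and $Q$ is nondecreasing. Also $\Psi(z)\geq2-4z/3$, and the choice $b=\sqrt{3\nu}$ gives $Q\leq1.06\sqrt\nu$.

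\begin{lemma}\label{amplify}
Let $0<\theta\leq1$ and $z=(1+a)(\theta^{-1}-1)$, and suppose that $j:=2z/p<1$. Then
\[
\theta^{2a}\big(E(\theta^{-a}w)-e_0\big)\leq-\frac{z^2}{4p^2}\Psi(z)-(1-j)\D+\frac zpX.
\]
\end{lemma}
\begin{proof}
Since $E(w)=e_0B+X/2$, we have, for every $\theta$,
\begin{equation}\label{ampid}
\theta^{2a}E(\theta^{-a}w)=E(w)-je_0B=(1-j)E(w)+\frac j2X.
\end{equation}
Now use $E(w)\leq e_0-\D$ and Taylor's formula:
\[
e_0(\theta^{2a}-1+j)=\frac{z^2}{p^2}\int_0^1(1-t)\Big(1+\frac{tz}{1+a}\Big)^{-2-2a}dt\geq\frac{z^2}{4p^2}\Psi(z).\qedhere
\]
\end{proof}

Let $h_*=\sup_{x,s}\|V_{x,s}\|^2$. It is attained, because $V$ is homogeneous and decays at infinity.

\begin{lemma}\label{hstar}
Every function $f$ satisfies $\int N^{-1}f^2\rho\leq Q\sup_s\|f_{0,s}\|^2$. In particular $X^2\leq Qh_*\D$. Moreover $h_*\leq\nu/(\nu+a)$.
\end{lemma}
\begin{proof}
Jensen's inequality for the measure $bt^{b-1}dt$ gives $N^{-1}\leq be^{\nu/b-1}e^{-\zeta/(b+1)}$. Also $\int f^2e^{-\zeta/(b+1)}\rho=s^\nu\|f_{0,s}\|^2$ with $s=(b+1)/(b+2)$. This proves the first two claims.

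Let $w=V_{x,s}$ realize $h_*$. Then $X=0$, so $A=B=E(w)/e_0\leq1$. The identity $X=0$ also reads $\langle w,\zeta\partial_\zeta w\rangle=-ah_*$, or, after integrating by parts, $\int\zeta w^2\rho=\nu h_*$. Hence $\|\nabla w\|^2\geq\int\zeta(\partial_\zeta w)^2\rho\geq a^2h_*/\nu$, and $1\geq A\geq(1+a/\nu)h_*$.
\end{proof}

\section{The blow up threshold}\label{sec:threshold}

We apply Section \ref{sec:flow} to the truncated cone
\[v=(V^{1-p}+1)^{-a}\in W^{2,\infty}(\R^n).\]
If $w=V_{x,T}$, then $v_{x,T}=w(1+w^{p-1}/T)^{-a}$. Thus $A(v_{x,T})\leq A(w)$, $0\leq w-v_{x,T}\leq aw^p/T$, and
\begin{equation}\label{trunc}
\theta^{2a}E(\theta^{-a}v_{x,T})\leq\theta^{2a}E(\theta^{-a}w)+\frac a\theta\int w^{p+1}\min\Big\{\frac1{p+1},\frac{aw^{p-1}}T\Big\}\rho.
\end{equation}
Let $\theta_*=\inf\{\theta:T(\theta)=\infty\}$ and $z_*=(1+a)(\theta_*^{-1}-1)$.

\begin{lemma}\label{life}
We have $T(\theta)\geq\theta$, $T(1)=\infty$ and $h_*\leq1-2z_*/p$. If $T(\theta_K)<\infty$, then $T(\theta_K)\geq K\theta_K^2$.
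\end{lemma}
\begin{proof}
By scaling, the initial pressure $\theta V^{1-p}+\delta$ has lifespan $\delta/d(\theta)$ for some $d(\theta)\geq0$, so $T(\theta)=\theta/d(\theta)$. Comparison with the ODE gives $d\leq1$. The function $v$ is a supersolution of \eqref{F}, so $d(1)=0$. By Lemma \ref{concave}, $d$ is convex, and hence its right derivative satisfies $-d'\leq(1-d)/\theta$. At $\theta_K$ we get $K\leq1/\theta-d'/d\leq1/(\theta d)$, which is the last claim.

For the bound on $h_*$ we argue as in \cite{Levine}. Let $\theta\leq1$, $T(\theta)=\infty$ and $\|V_{x,1}\|^2=h_*$. The solution of \eqref{RF} with $W(0)=\theta^{-a}v_{\sqrt s x,s}$ tends to $0$. By \eqref{GKid}, $\frac d{d\tau}\|W\|^2\geq\|W\|^2-E(W(0))/e_0$, so $\|W(0)\|^2\leq E(W(0))/e_0$. Let $s\to\infty$ and use \eqref{ampid} with $X=0$. This gives $h_*\leq1-j$.
\end{proof}

Let $R_t$ be the Bessel process with generator $\partial_r^2+(2\nu-1)r^{-1}\partial_r$, started at $r$, and let $\vartheta_t=\int_0^tR^{-2}$. Since
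\[\Delta(r^{-2a}U)=r^{-2a}\big(\partial_r^2+(2\nu-1)r^{-1}\partial_r+r^{-2}\cA\big)U,\]
the skew product formula for Brownian motion (see \cite{RY}) gives, for bounded $U\geq0$,
\begin{equation}\label{skew}
r^{2a}e^{t\Delta}(r^{-2a}U)=\EE\big[e^{\vartheta_t\cA}U(R_t,\cdot)\big].
\end{equation}
The noncentral chi-square law of $R_t^2$, and It\^o's formula for $\log R_t^2$ with Jensen's inequality, give
\begin{equation}\label{bessel}
r^2\EE R_t^{-2}=\sigma\int_0^1x^{\nu-2}e^{-\sigma(1-x)}dx,\qquad\EE\vartheta_t\leq\frac{\log(1+\nu/\sigma)}{4(\nu-1)},\qquad\sigma=\frac{r^2}{4t}.
\end{equation}

\begin{lemma}\label{small}
If $\nu\leq2$, then $z_*\leq\bar z:=1+(4-2\nu)\log1.29$.
\end{lemma}
\begin{proof}
The first expression in \eqref{bessel} is at most $1$ for $\nu=2$. For $\nu=3/2$ it equals $2\sqrt\sigma e^{-\sigma}\int_0^{\sqrt\sigma}e^{x^2}dx$. The maximum of this function is $1.2847\ldots$, attained at the inflection point of Dawson's integral \cite[\S7.1]{AS}. By H\"older's inequality, $\EE\vartheta_t\leq e^{\bar z-1}t/r^2$.

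Take $x$ on a ray where $\Phi$ is maximal, and put $q=tV(x)^{p-1}$. We have $e^{\vartheta\cA}\Phi\geq e^{-a\vartheta\max\Phi^{p-1}}\Phi$. By \eqref{skew} and Jensen's inequality,
\[\sqrt{h_*}\geq t^ae^{t\Delta}V(x)\geq\big(q\exp(-e^{\bar z-1}q)\big)^a.\]
Choosing $q=e^{1-\bar z}$ gives $h_*\geq e^{-2a\bar z}$. By Lemma \ref{life},
\[z_*\leq(1+a)\frac{1-e^{-2a\bar z}}{2a}\leq\frac{(1+a)\bar z}{1+a\bar z}\leq\bar z.\qedhere\]
\end{proof}

For $\nu\geq2$ we need a much better bound. Let $\phi>0$ be the first eigenfunction on the sphere:
\[\cA\phi+(1+a)\Phi^{p-1}\phi=4m\phi,\qquad\int\Phi\phi=1.\]
Testing with $\Phi$ gives $4m=\int\Phi^p\phi>0$. Put
\[M=m+\nu,\qquad\beta=\frac{\nu-1}2,\qquad\omega^2=m-\beta^2.\]
With Whittaker's function \cite[Ch.~13]{AS}, define $g(\zeta)=\zeta^{\nu/2}e^{\zeta/2}\mathsf W_{-\nu/2,i\omega}(\zeta)$. It solves
\begin{equation}\label{g}
g''-\Big(1+\frac\nu\zeta\Big)g'+\frac M{\zeta^2}g=0,\qquad g(\infty)=1.
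\end{equation}
If $\omega^2>0$, let $\zeta_*$ be the largest zero of $g$, and set $g_*=g'(\zeta_*)$ and
\[
\eta_V=g_*\max\{c(\zeta_*),2\},\qquad\text{where } c(\zeta)=m\min\Big\{\frac1\zeta,\frac{\log(1+\nu/\zeta)}{\nu-1}\Big\}.
\]
If $\omega^2\leq0$, then $g>0$, and $g/\zeta$ and $g'$ tend to $0$ at $0$. We then set $\zeta_*=g_*=\eta_V=0$. In both cases
\begin{equation}\label{gfacts}
m\int_{\zeta_*}^\infty\frac g{\zeta^2}\,d\zeta=1+g_*,\qquad g\geq1-\frac M\zeta\quad\text{on }(\zeta_*,\infty).
\end{equation}
The first identity is the integral of \eqref{g}. For the second, $(\zeta^{-\nu}e^{-\zeta}g')'=-M\zeta^{-\nu-2}e^{-\zeta}g$ gives in turn $g'>0$, $g\leq1$ and $g'\leq M/\zeta^2$.

\begin{proposition}\label{front}
Let $\nu\geq2$ and $k>k_0:=\eta_V/(1+a)$. Then
\[\log T(e^{-k})\leq\log M+\frac{k(\log M+3)+2+3g_*}{k-k_0}.\]
In particular $z_*\leq e^{\eta_V}-1$.
\end{proposition}
\begin{proof}
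Let $u$ be the solution with data $e^{ak}v$, and let $\chi(r,t)=r^{2a}\int_{\mathbb S^{n-1}}u(r\,\cdot,t)\phi$. By the convexity of $u^p$,
\begin{equation}\label{super}
\partial_t\chi\geq\partial_r^2\chi+\frac{2\nu-1}r\partial_r\chi+\frac{4m}{r^2}(\chi-1).
\end{equation}

\textbf{Step 1: a lower bound.} We claim that
\begin{equation}\label{lower}
\frac1a\log\chi\geq k-c\Big(\frac{r^2}{4t}\Big)-\frac mt\min\Big\{1,\frac{4t}{r^2}\Big\}.
\end{equation}
For fixed $R$, write $e^{\vartheta\cA}[\Phi(1+\Phi^{p-1}/R^2)^{-a}]=\Phi q^{-a}$. A computation gives
\[\partial_\vartheta(\Phi q)=\big(\cA+(1+a)\Phi^{p-1}\big)(\Phi q)-(1+a)\Phi|\nabla q|^2/q.\]
Hence $\int q\Phi\phi\leq e^{4m\vartheta}(1+4m/R^2)$. Now use $u\geq e^{ak}e^{t\Delta}v$, formula \eqref{skew}, and Jensen's inequality twice. We obtain $a^{-1}\log\chi\geq k-4m\EE(\vartheta_t+R_t^{-2})$, and \eqref{bessel} gives \eqref{lower}.

\textbf{Step 2: an Appell transform.} We may assume $T(e^{-k})>M$. Fix $S\in(M,T(e^{-k}))$, and for $t<S$ put
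\[
\mu=1-\frac tS,\qquad r^2=4t\mu\zeta,\qquad\psi(\zeta,t)=\mu^\nu e^{-(1-\mu)\zeta}\big(\chi(r,t)-1\big).
\]
Then \eqref{super} becomes $t\mu\,\partial_t\psi\geq\zeta\psi''+(\nu+\zeta)\psi'+m\psi/\zeta$. By \eqref{g}, the function $g/\zeta$ solves the adjoint equation. So $I(t)=\int_{\zeta_*}^\infty\psi g\,d\zeta/\zeta$ satisfies $t\mu I'\geq g_*\psi(\zeta_*,t)$.

Suppose that $\zeta_*>0$. Since $c(\mu\zeta)\leq c(\zeta)/\mu$ and $\nu\geq2$, \eqref{lower} gives $\psi(\zeta_*,t)\geq-\mu(1-e^{-ac(\zeta_*)}+am/t)$. From $1-e^{-x}\leq x/(1+x/2)$ we get $g_*(1-e^{-ac(\zeta_*)})\leq ak_0$. Therefore $I'\geq-a(k_0/t+g_*m/t^2)$, and this also holds when $\zeta_*=0$. As $u$ is bounded up to time $S$, $I(t)\to0$ as $t\to S$. Hence
\[I(M)/a\leq k_0\log(S/M)+g_*.\]

At $t=M$, \eqref{lower} gives $(\chi-1)/a\geq k-2m/(\mu\zeta)$. By \eqref{gfacts},
\begin{align*}
\frac{I(M)}a&\geq k\Big(1-\frac MS\Big)^\nu\int_M^\infty e^{-M\zeta/S}\Big(1-\frac M\zeta\Big)\frac{d\zeta}\zeta-2(1+g_*)\\
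&\geq k\Big(\log\frac S{M^2}-3\Big)-2(1+g_*).
\end{align*}
Comparing the two bounds proves the proposition.
\end{proof}

The number $m$ depends on the cone, but $\eta_V$ has a bound that does not. Let
\[
\Pi=\Big(\frac{(\nu-1)^2}{52.6\,\nu}\Big)^{\frac{\nu-1}2},\qquad
\eta_0(\nu)=\begin{cases}3\sqrt2\,\nu^{2/3}\Pi,&2\leq\nu\leq5,\\ 4.77\,\nu^{4/3}\Pi/(\nu-1),&5<\nu\leq19,\\ 6\nu^{-3},&\nu>19.\end{cases}
\]

\begin{lemma}\label{whit}
If $\nu\geq2$, then $\eta_V\leq\eta_0(\nu)$. If $\nu>5$ and $m\geq(\nu/0.19)^2$, then also $\eta_V\leq m^{-1/2}$.
\end{lemma}

This lemma concerns only the equation \eqref{g}, and is proved in Appendix A.

\section{Proof of Theorem \ref{cone}}\label{sec:cone}

Since $v$ decays at infinity, a trajectory given by Proposition \ref{exist} has $W(0)=\theta^{-a}v_{x,T}$ for some $x$. We write $w=V_{x,T}$.

\subsection{The case \texorpdfstring{$\nu\leq5$}{nu at most 5}}
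The function $\eta_0$ decreases on $[2,5]$. In the following table, $z_*$ is bounded by evaluating $\bar z$ (first two columns) or $e^{\eta_0}-1$ at the left endpoint. The function $Q$ is bounded at the right endpoint, using the stated $b$.
{\footnotesize
\[
\begin{array}{c|ccccccc}
\nu&[1.5,1.8]&[1.8,2]&[2,2.25]&[2.25,2.8]&[2.8,3.8]&[3.8,4.65]&[4.65,5]\\\hline
z_*\leq&1.26&1.11&0.93&0.63&0.32&0.12&0.061\\
\Psi(z_*)\geq&1.008&1.078&1.174&1.369&1.633&1.849&1.920\\
Q\leq&1.000&1.069&1.161&1.334&1.619&1.837&1.915\\
b&1.5&1.5&1.5&2&2.5&2.5&3
\end{array}
\]}
Thus $Q<\Psi(z_*)$, and also $\theta_*>0.4$. By \eqref{thetaK}, $\theta=\theta_K\to\theta_*$ as $K\to\infty$, with $T(\theta_K)<\infty$. By Lemma \ref{life}, $Qh_*<(1-j)\Psi(z)$ for large $K$. Lemmas \ref{amplify} and \ref{hstar} then give
\[
\theta^{2a}\big(E(\theta^{-a}w)-e_0\big)\leq\frac{z^2}{4p^2}\Big(\frac{Qh_*}{1-j}-\Psi(z)\Big)\leq0.
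\]
The function $V^{p+1+(p-1)/4}$ is integrable near $0$ and bounded elsewhere. So the last term in \eqref{trunc} is at most $CT^{-1/4}$, uniformly in $x$. Since $T\geq K\theta^2$, we get $E(W(0))\leq e_0+CK^{-1/4}$. Finally $\|W(0)_{0,s}\|\leq\theta^{-a}$ for all $s$. This contradicts Lemma \ref{soft}.

\subsection{The case \texorpdfstring{$\nu>5$}{nu larger than 5}}
Put $\eta=\min\{\eta_0(\nu),m^{-1/2}\}$ and $\ell=\log(1/\eta)$. The function $\nu\eta_0$ is log-convex on $(5,19]$, so on each interval below it is bounded by its endpoint values. The last row uses that $\eta^2\log(1/\eta)$ increases with $\eta$.
\[
\begin{array}{c|ccccc}
\nu&(5,5.5]&[5.5,6]&[6,7]&[7,9]&[9,19]\\\hline
\nu\eta_0\leq&0.19&0.143&0.111&0.07&0.034\\
Q\leq&2.03&2.14&2.34&2.71&4.15\\
b&3&3&3.5&4&7\\
(\nu\eta)^2(Q-1.94)_+\,\ell\leq&0.011&0.016&0.021&0.019&0.017
\end{array}
\]
For $\nu>19$ use $\eta\leq6\nu^{-3}$ and $Q\leq1.06\sqrt\nu$. In all cases
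\begin{equation}\label{num}
\nu\eta\leq0.19,\qquad\nu^{3/2}\eta\leq0.45,\qquad\ell\geq3.27,\qquad(\nu\eta)^2(Q-1.94)_+\leq0.021/\ell.
\end{equation}
Moreover $M\leq1.01\eta^{-2}$, and $2g_*\leq\eta_V\leq\eta$ by Lemma \ref{whit}.

\textbf{Step 1: choice of the trajectory.} Take $k=1.01\eta/(1+a)$ in Proposition \ref{front}. This gives $\log(4T(e^{-k}))\leq250(1+a)/\eta$. Let
\[K=(1+a)^2\eta^{-9},\qquad L=\log K\leq9\ell+2a.\]
By \eqref{thetaK} and Lemma \ref{life}, $\theta=\theta_K$ and $T=T(\theta)$ satisfy
\[
0<-\log\theta\leq\frac{1.02\,\eta}{1+a},\qquad z\leq1.05\eta,\qquad\Psi(z)\geq1.94,\qquad0.9K\leq T<\infty.
\]
Let $W$ be the $K$-trajectory of Proposition \ref{exist}.

\textbf{Step 2: $\|w^p\|\leq M(\|w\|+\sqrt\D)$.} This is a stability estimate of the kind used in \cite{Farina}. Let $r=|y-y_0|$, where $y_0$ is the vertex of $w$. The definition of $m$ and Hardy's inequality give
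\[(1+a)\int w^{p-1}\varphi^2\leq\int|\nabla\varphi|^2+4m\int r^{-2}\varphi^2.\]
Take $\varphi=w^{(p+1)/2}\rho^{1/2}$, and eliminate $\int w^{p-1}|\nabla w|^2\rho$ by testing $-\Delta w=aw^p$ with $w^p\rho$. All integrals converge since $\nu>2$. The result is
\[
\frac{3p+1}{4p}\|w^p\|^2\leq\int w^{p+1}\Big(\frac\zeta{4p}+\frac{n(p-1)}{8p}+\frac{4m}{r^2}\Big)\rho.
\]
As $n(p-1)/p\leq2\nu$, we deduce $3\|w^p\|\leq\|\zeta w\|+\nu\|w\|+16m\|r^{-2}w\|$.

By homogeneity, $\operatorname{div}((y-y_0)r^{-4}w^2)=2(\nu-2)r^{-4}w^2$. Integrating against $\rho$ and using H\"older's inequality gives $4(\nu-2)^2\|r^{-2}w\|\leq\|\zeta w\|$. Finally, $\|\zeta w\|^2=\langle\zeta w,(\nu+1)w+2\Lambda w\rangle$ and $\|\Lambda w\|^2\leq\nu\D$, so $\|\zeta w\|\leq(\nu+1)(\|w\|+\sqrt\D)$. These three bounds prove the claim.

\textbf{Step 3: $W(0)$ is almost homogeneous and has little excess energy.} Let $w^\circ$ be the orthogonal projection of $w$ onto the functions homogeneous of degree $-2a$ about $y=0$, and put $H=\|w^\circ\|>0$. On each ray, $\zeta^aw^\circ$ is the mean of $\zeta^aw$ for the Gamma law $\zeta^{\nu-1}e^{-\zeta}d\zeta/\Gamma(\nu)$. This law satisfies
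\[\operatorname{Var}f\leq(\nu-1)^{-1}\EE(\zeta f')^2.\]
Indeed, this is Cacoullos' inequality \cite{Cacoullos} for the variable $x=1/\zeta$, whose Stein kernel is $x^2/(\nu-1)$. By \eqref{D} and Lemma \ref{hstar},
\[
\|w-w^\circ\|^2\leq\tfrac54\D,\qquad X\leq\sqrt\D\,\|N^{-1/2}w\|\leq H\sqrt{Q\D}+1.12\sqrt\nu\,\D.
\]
By Steps 1 and 2, the last term in \eqref{trunc} is at most $6p^{-2}\eta^5(H^2+\D)$. By \eqref{num}, $z(2+1.12\sqrt\nu)+6\eta^5\leq1/\nu$. Put $\gamma=1-1/(p\nu)\geq0.8$. Lemma \ref{amplify} now yields
\begin{align*}
0\leq\theta^{2a}\big(E(W(0))-e_0\big)&\leq-\frac{z^2\Psi(z)}{4p^2}-\gamma\D+\frac zpH\sqrt{Q\D}+\frac{6\eta^5H^2}{p^2}\\
&=\frac{z^2}{4p^2}\Big(\frac{QH^2}\gamma-\Psi(z)\Big)+\frac{6\eta^5H^2}{p^2}-\gamma\Big(\sqrt\D-\frac{zH\sqrt Q}{2p\gamma}\Big)^2.
\end{align*}
Since $H^2\leq h_*\leq\nu/(\nu+a)\leq\gamma$, the first bracket is at most $1.25H^2(Q-1.94)_+$. Introduce
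\[\delta=\frac H{p\sqrt\nu},\qquad\varepsilon=\frac{0.0075}\ell.\]
Using \eqref{num} and $Q\leq1.06\sqrt\nu$, we obtain
\begin{equation}\label{excess}
\theta^{2a}\big(E(W(0))-e_0\big)\leq\frac{\varepsilon\delta^2}\nu,\qquad\sqrt\D\leq0.11\,\delta,\qquad\|\theta^aW(0)-w^\circ\|\leq\frac\delta8.
\end{equation}
For the last bound we also used $\|v_{x,T}-w\|\leq a\|w^p\|/T\leq2\eta^7H/p$.

We need a crude lower bound for $H$ as well. By \eqref{trunc}, \eqref{excess} and $B(w)\leq\|w\|\|w^p\|$,
\[0.9e_0\leq\theta^{2a}E(W(0))\leq e_0B(w)+\tfrac12X+7p^{-2}\eta^5H^2\leq e_0(1.1M+1)H^2.\]
Hence $\log(1/H)\leq\ell+1$.

\textbf{Step 4: a lower bound for $\cR_\alpha$.} Let $\alpha=(1+1/\nu)^\nu e^{-\zeta/\nu}\leq e$. We have
\[|\nabla W|^2\geq\zeta(\partial_\zeta W)^2\geq-\zeta\Big(\frac a\nu W\partial_\zeta W+\frac{a^2}{4\nu^2}W^2\Big).\]
After an integration by parts, this gives
\[
\cR_\alpha(W)\geq\frac{1+a}\nu\int\Upsilon W^2\rho,\qquad\Upsilon=\alpha\Big(1-\frac\zeta{4\nu}+\frac{\nu-(1+1/\nu)\zeta}{2a}\Big).
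\]
The radial marginal of $(w^\circ)^2\rho$ is $H^2$ times the Gamma law. Its first two moments give
\begin{gather*}
\int\alpha(w^\circ)^2\rho=H^2,\qquad\|\alpha w^\circ\|\leq e^{1/14}H,\qquad\int\Upsilon(w^\circ)^2\rho\geq\tfrac34H^2,\\
\|\Upsilon w^\circ\|\leq\Big(1+\frac{\sqrt\nu}{2a}\Big)H\leq\tfrac12p\sqrt\nu H.
\end{gather*}
Pointwise, $\Upsilon\geq-\frac14e^{-4}-\frac{\nu+1}{2a}e^{-\nu/(\nu+1)}\geq-0.27p\nu$. With $f(\tau)=\|\theta^aW(\tau)-w^\circ\|/\delta$, it follows that
\begin{equation}\label{rate}
\theta^{2a}\cR_\alpha(W(\tau))\geq\frac{1+a}\nu H^2\Big(\frac34-f-\frac{0.27}pf^2\Big).
\end{equation}

\textbf{Step 5: conclusion.} Let $\tau_1=0.36\,\nu/\varepsilon$. Since $E(W)\geq e_0$, \eqref{GKid} and \eqref{excess} give
\[
\theta^a\int_0^{\tau_1}\|\partial_\tau W\|\leq0.6\,\delta,\qquad\theta^a\int_0^{\tau_1}\Big(1-\frac\tau{\tau_1}\Big)\|\partial_\tau W\|\leq\frac{0.6}{\sqrt3}\,\delta.
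\]
Thus $f\leq0.725$ on $[0,\tau_1]$, and its mean there is at most $0.4715$. By \eqref{rate},
\[
\frac{\theta^{2a}}{H^2}\int_0^{\tau_1}\cR_\alpha\geq\frac{0.36(1+a)}\varepsilon\Big(0.2785-\frac{0.0923}p\Big)\geq\frac{0.1}\varepsilon\Big(1+\frac{2a}3\Big)>13\,\ell\Big(1+\frac{2a}3\Big).
\]
On the other hand, $\theta^{2a}\int\alpha W(0)^2\rho\leq(1+0.2/p)H^2$, and $\theta^a\|\alpha W\|\leq2H$ on $[0,\tau_1]$. Also $0.6\,\delta\leq0.27H/p$. So \eqref{growth2} gives
\begin{align*}
\frac{\theta^{2a}}{H^2}\int_0^{\tau_1}\cR_\alpha&\leq L\Big(1+\frac{1.28}p\Big)+\frac{1.08(\ell+2)}{1+a}\\
&\leq\ell\Big(10.75+\frac{9.77a}{1+a}+1.4a\Big)\leq12\,\ell\Big(1+\frac{2a}3\Big).
\end{align*}
This contradiction rules out \eqref{contra} and proves Theorem \ref{cone}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Monotonicity and blow up limits}
Let $w\geq0$ be a suitable weak solution. For $0<s<1$ write $\tilde w=w_{x,s}$ and $Z=(s-1)\Lambda\tilde w+\frac12\sqrt s\,x\cdot\nabla\tilde w$. The heat kernel $G_{x,s}$ centered at $x$ decays faster than $\rho$ by a Gaussian factor, so it may be used in the test functions. The stationary condition and the equation give
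\begin{equation}\label{weakid}
s\partial_sF_{x,s}=-\langle Z,\Lambda\tilde w\rangle,\qquad\sqrt s\,\nabla_xF_{x,s}=-\langle Z,\nabla\tilde w\rangle,\qquad\langle Z,\tilde w\rangle=a(B-A).
\end{equation}
Along the curves
\begin{equation}\label{path}
s=(1+e^\tau)^{-1},\qquad x=x_0\sqrt{1-s},
\end{equation}
we have $\partial_\tau\tilde w=Z$, so \eqref{GKid} holds. On such a curve $G_{x,s}\leq s^{-n/2}e^{|x_0|^2/4}\rho$, and hence $F_{x,s}\to E(w)$ as $\tau\to-\infty$. Consequently $0\leq F_{x,s}(w)\leq E(w)$ for all $x$ and $s<1$.

Call $u_i=(w_i)_{y_i,s_i}$ an \emph{admissible sequence} if the $w_i\geq0$ are suitable weak solutions, $\limsup E(w_i)\leq e_0$ and $s_i(1+|y_i|^2)\to0$. Bounded translations and further blow ups preserve admissibility.

\begin{lemma}\label{epsreg}
There are $C,\epsilon_0>0$ with the following property. If $u_i$ is admissible, $(x,s)$ ranges in a bounded set and $i$ is large, then:
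\begin{enumerate}
\item $(A+B)((u_i)_{x,s})\leq C$;
\item if $F_{x',s}(u_i)\leq\epsilon_0$ for all $x'\in B_{\sqrt s}(x)$, then $u_i\leq Cs^{-a}$ in $B_{\sqrt s/8}(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the variables of $u_i$, the center of a curve \eqref{path} moves by $o(\sqrt s)$ below scale $s$. So (1) follows from Lemma \ref{curve} and a comparison of Gaussians.

For (2), rescale to $x=0$, $s=1$. The same argument gives $r^{2+4a-n}\int_{B_r}u_i^{p+1}\leq C\epsilon_0^{2/(p+1)}$ for all balls $B_r\subset B_{1/2}$. Thus $u_i^{p-1}$ has small scale invariant Morrey norm, with exponent $1+2a\in(1,n/2)$. The Fefferman--Phong inequality \cite{CF} gives $\int u_i^{p-1}\varphi^2\leq\epsilon_1\int|\nabla\varphi|^2$ for $\varphi\in H_0^1(B_{1/4})$, where $\epsilon_1\to0$ with $\epsilon_0$. Moreover $-\Delta u_i+b_i\cdot\nabla u_i\leq au_i^p$, with $b_i\to0$ locally uniformly. If $\epsilon_0$ is small, finitely many steps of Moser iteration bound $u_i^{p-1}$ in $L^n(B_{1/6})$. The local maximum principle completes the proof.
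\end{proof}

After passing to a subsequence, $u_i\rightharpoonup u$ in $H^1_{loc}$, and $-\Delta u=au^p$. Testing the equation with $u_i$ times a cutoff shows that $|\nabla u_i|^2$ and $au_i^{p+1}$ have the same defect measure $\mu\geq0$. Lemma \ref{epsreg}(1) controls the tails, so, locally uniformly,
\[
F_{x,s}(u_i)\to\cF(x,s):=F_{x,s}(u)+\frac{e_0}as^{1+2a}\int G_{x,s}\,d\mu\leq e_0.
\]
In \eqref{weakid} we now have $Z=-\Lambda\tilde w+o(1)$, so $\cF$ is nondecreasing in $s$. Let
\[\Sigma=\{x:\cF(x,0+)\geq\epsilon_0\}.\]
By Lemma \ref{epsreg}, near each point outside $\Sigma$ the $u_i$ are uniformly bounded and converge in $C^1$.

\begin{proposition}\label{nosing}
For every admissible sequence, $\Sigma$ is empty.
\end{proposition}
\begin{proof}
\textbf{Step 1: dimension reduction.} Suppose not. Blowing up at a point of $\Sigma$ and taking a diagonal sequence, we find an admissible sequence with $0\in\Sigma$ and $\cF(0,s)$ independent of $s$. By \eqref{weakid}, $\Lambda u_i\to0$ in $L^2_{loc}$. Among such sequences choose one for which $\nabla_Su_i\to0$ in $L^2_{loc}$ along a linear subspace $S$ of maximal dimension $d$. By \eqref{weakid}, $\cF$ is invariant under translations in $S$.

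If $x\in\Sigma\setminus S$, blow up again at $x$. Since $x\cdot\nabla u_i=2\Lambda u_i-(2au_i+(y-x)\cdot\nabla u_i)$, the new sequence gains the direction $x$. This contradicts maximality, so $\Sigma=S$.

If $u\not\equiv0$, then $u$ is invariant along $S$, homogeneous, and smooth and positive outside $S$. Since $u\in L^{p+1}_{loc}$, we have $n-d>2+4a$, so $p$ is supercritical in dimension $n-d$. Thus $u$ is a cone in $S^\perp$ with $E(u)\leq\cF(0,1)\leq e_0$, contrary to Theorem \ref{cone}.

\textbf{Step 2: concentration.} Hence $u=0$, and $\mu$ is a positive multiple of Lebesgue measure on $S$. As $\cF(0,s)$ is constant, $d=n-2-4a>0$. We use Lin's slicing argument \cite{Lin}. Write points as $(z,y)\in S\times S^\perp$. We can choose $z_i$ in the unit ball of $S$ such that:
\begin{itemize}
\item the maximal function of $1_{\{|z|<2\}}\int_{|y|<1}|\nabla_Su_i|^2dy$, evaluated at $z_i$, tends to $0$;
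\item $r^{-d}\int_{B_r(z_i,y)}(|\nabla u_i|^2+u_i^{p+1})\to0$ as $r\to0$, for every $y$.
\end{itemize}
The first choice is possible by the weak type $(1,1)$ inequality. The second property holds for almost every $z$, because a locally integrable function has zero $d$-dimensional density $\mathcal H^d$-almost everywhere.

By Lemma \ref{epsreg}, each $u_i$ is bounded near $\{z_i\}\times\overline{B_{1/2}}$. So $\max_{|y|\leq1/2}F_{(z_i,y),s}(u_i)\to0$ as $s\to0$. For fixed $s$, its lower limit in $i$ is at least $\epsilon_0$. It therefore equals $\epsilon_0/2$ at some scales $s_i'\to0$, and the maximum is attained at points $y_i'$. We have $y_i'\to0$, because $\Sigma=S$.

Consider the admissible sequence $(u_i)_{(z_i,y_i'),s_i'}$. Its derivatives along $S$ tend to $0$ in $L^2_{loc}$, by the choice of $z_i$. Hence its limit satisfies $\cF(x,1)\leq\cF(0,1)=\epsilon_0/2$ for all $x\in\R^n$. By Lemma \ref{epsreg} there is no defect measure, and the limit is a bounded positive steady state of \eqref{F} with entropy at most $e_0$. This contradicts Corollary \ref{eternal}.
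\end{proof}

\subsection{The energy gap}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $w_i\geq0$ are suitable weak solutions, different from $0$ and $1$, with $E(w_i)\leq e_0+1/i$. If infinitely many $w_i$ were unbounded near a point $y_i$, blowing up there would give an admissible sequence with $0\in\Sigma$. By Proposition \ref{nosing}, $w_i$ is therefore smooth and positive for large $i$. By Theorem \ref{known}(1), there are $y_i$ with $w_i(y_i)\to\infty$.

Apply the usual point selection to $u_i=(-t)^{-a}w_i(x/\sqrt{-t})$ in $B_1(y_i)\times(-3/2,-1/2)$. We obtain points $(x_i,t_i)$ and scales $r_i\to0$ such that
\[U_i(x,t)=r_i^{2a}u_i(x_i+r_ix,t_i+r_i^2t)\]
converges in $C^1_{loc}$ to a bounded eternal solution $U>0$ of \eqref{F} with $U(0,0)=1$.

For fixed $(x,T)$ and large $i$, the similarity variables of $U_i$ around $(x,T)$ describe one of the curves \eqref{path} for $w_i$. Hence $F_{x,s}(U_i(t))\leq e_0+1/i$. Lemma \ref{curve}, applied with a larger $T$, bounds $\int_I\int U_i^{p+1}G_{x,2s}$ for every bounded time interval $I$. So the spatial tails of $\int_I\int U_i^{p+1}G_{x,s}$ are uniformly small, and the mean of $F_{x,s}(U(t))$ over $I$ is at most $e_0$. By continuity, $\lambda(U(t))\leq e_0$ for all $t$. This contradicts Corollary \ref{eternal}.
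\end{proof}

\section{Some open questions}

The sign of the solution enters through Lemma \ref{concave} and through the identity $T(1)=\infty$ in Lemma \ref{life}. We have not removed this hypothesis.

\textbf{Open question 1:} Does Theorem \ref{main} extend to suitable weak solutions that change sign?

Theorem \ref{cone} compares a cone with $\kappa$. The finer comparison asked for in \cite[Open question 2]{WWW} is not settled here.

\textbf{Open question 2:} Does the radial cone have the least energy among all cones? What is the best constant $\epsilon(n,p)$ in Theorem \ref{main}?

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{whit}]
We may assume $\omega>0$. The function $Y=\zeta^{-1/2}\mathsf W_{-\nu/2,i\omega}(\zeta)$, in the variable $x=\log(\zeta/\zeta_*)$, solves
\[-Y''+\big(\tfrac12\nu\zeta_*e^x+\tfrac14\zeta_*^2e^{2x}\big)Y=\omega^2Y.\]

\textbf{Step 1: the last zero.} The number $\omega^2$ is a Dirichlet eigenvalue on $x>0$. There $e^x\geq\max\{1,ex\}$, and the first Dirichlet eigenvalue of $-\partial_x^2+x$ exceeds $2.338$. Hence $\sigma:=(\omega^2-\zeta_*^2/4)^{1/2}$ satisfies
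\begin{equation}\tag{A.1}\label{A1}
\zeta_*\leq0.206\,\sigma^3/\nu,\qquad\zeta_*\leq2\sigma^2/\nu.
\end{equation}

\textbf{Step 2: the slope.} The quantity $Y'^2+(\omega^2-\frac12\nu\zeta-\frac14\zeta^2)Y^2$ is nonincreasing. By the asymptotics of $\mathsf W$ at $0$,
\[
Y'(0)\leq\frac{|\Gamma(1+2i\omega)|}{|\Gamma(1+\beta+i\omega)|}=\frac{|\Gamma(1+i\omega)|}{|\Gamma(1+\beta+i\omega)|\sqrt{\cosh\pi\omega}}\leq\sqrt2\,\omega^{-\beta}e^{-\pi\omega/2}.
\]
Here we used $\operatorname{Re}(\Gamma'/\Gamma)(1+z)\geq\log|z|$ for $\operatorname{Re}z>0$. This holds because $(\Gamma'/\Gamma)(1+z)-\log z$ is the Laplace transform of the positive, decreasing, convex function $t^{-1}-(e^t-1)^{-1}$.

Let $b_0=(\pi^2/4-1)^{1/2}=1.2113\ldots$. By Cauchy--Schwarz, $\zeta_*/2+b_0\sigma\leq\pi\omega/2$. Since $g_*=\zeta_*^\beta e^{\zeta_*/2}Y'(0)$,
\begin{equation}\tag{A.2}\label{A2}
g_*\leq\sqrt2\,(\zeta_*/\omega)^\beta e^{\zeta_*/2-\pi\omega/2}\leq\sqrt2\,(\zeta_*/\omega)^\beta e^{-b_0\sigma}.
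\end{equation}
Write $\sigma=2\beta t/b_0$. As $(eb_0)^2/0.206>52.6$,
\[(0.206\,\sigma^2/\nu)^\beta e^{-b_0\sigma}\leq\Pi\,(te^{1-t})^{2\beta}.\]

\textbf{Step 3: the three ranges.} In each case, the bound for $\eta_V$ in terms of $\sigma$ and $\zeta_*$ increases with $\zeta_*$, so we may insert \eqref{A1}.

\emph{Case 1: $2\leq\nu\leq5$.} Split $m=(\beta^2+\sigma^2)+\zeta_*^2/4$. In $c(\zeta_*)$, use $\log(1+y)\leq1.125y^{1/3}$ for the first part and $\log(1+y)\leq y$ for the second. With $\omega\geq\sigma$, this gives
\[
\eta_V\leq\sqrt2\,\Pi\,(te^{1-t})^{2\beta}\Big[\nu^{2/3}\Big(1.573t+\frac{0.577}t\Big)+0.116\beta^2t^3\Big],
\]
where the bracket is always at least $2$. Since $2\beta\geq1$, its first term contributes at most $\nu^{2/3}\max_t(1.573t^2+0.577)e^{1-t}\leq2.56\nu^{2/3}$. Its second term contributes at most $0.116\beta^2e^{-3}(1+\frac3{2\beta})^{2\beta+3}$. The ratio of this to $\nu^{2/3}$ increases on $[2,5]$ and is below $0.4$ at $\nu=5$. So $\eta_V\leq\eta_0$.

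\emph{Case 2: $5<\nu\leq19$.} Now $\beta\geq2$, so $m\omega^{-\beta}\leq(\beta^2+\sigma^2)\sigma^{-\beta}$. With $\log(1+y)\leq0.7y^{2/3}$,
\[
\eta_V\leq\sqrt2\,\Pi\,\frac{2.007\nu^{4/3}}{\nu-1}\Big(1+\frac{b_0^2}{4t^2}\Big)(te^{1-t})^4\leq\sqrt2\,\Pi\,\frac{2.007\nu^{4/3}}{\nu-1}\Big(1+\frac{(eb_0)^2}{16}\Big)\leq\eta_0.
\]

\emph{Case 3: $\nu>19$.} Use $\max\{c(\zeta_*),2\}\leq m/\zeta_*$ and the second bound in \eqref{A1}. Maximizing each term in $\sigma$, we find
\begin{align*}
\eta_V&\leq\frac\nu{\sqrt2}\Big(\frac{2\sigma}\nu\Big)^\beta\Big(1+\frac{\beta^2}{\sigma^2}\Big)e^{-b_0\sigma}\\
&\leq\frac\nu{\sqrt2}(eb_0)^{-\beta}\Big(1+(eb_0)^2\Big(1-\frac5\nu\Big)^{\beta-2}\Big)\leq2\nu\cdot3.29^{-\beta}\leq6\nu^{-3}.
\end{align*}

Finally, let $\nu>5$ and $m\geq(\nu/0.19)^2$. Then $\omega\geq5\nu$ and $m\leq1.01\omega^2$. By the first inequality in \eqref{A2} and $\zeta_*\leq2\omega$,
\[\sqrt m\,\eta_V\leq m^{3/2}g_*/\zeta_*\leq2^\beta\omega^2e^{-0.57\omega}\leq\omega^2e^{-\omega/2}<1.\qedhere\]
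\end{proof}

\end{document}
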